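# Short Term Memory Capacity in Nonlinear Networks via Averaged Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract**

Randomly connected recurrent networks are a standard model of short term memory (STM), but rigorous capacity results have largely assumed linear nodes. In this paper we determine the capacity of networks of $M$ saturating nodes, at every fixed gain and positive noise level, for the best possible decoder. The results cover random orthogonal connectivity, Gaussian connectivity and general rotation invariant ensembles. A scalar recursion assigns to each input stream a sharp memory horizon of order $\log M$. Discrete inputs inside the horizon are recovered exactly by an efficient decoder. Inputs beyond it cannot be recovered by any decoder, even one that knows the weights, the full state and all later inputs. For sparse inputs the capacity is asymptotic to $\log M/(2\log(1/\lambda_*))$ with an explicit $\lambda_*$. Sparsity improves the capacity by at most a constant factor, and orthogonality does not improve it to leading order. Finally, we show that for weak noise the optimal gain agrees to leading order with the mean-field edge of chaos.

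## 1 Introduction

A recurrent network can remember a stimulus without changing its weights, because the activity caused by the stimulus takes time to disappear (Jaeger, 2002; Maass et al., 2002). The basic question about this mechanism is how far into the past the current state reaches, and how the answer depends on the network and its input.

For linear networks much is known. Orthogonal networks can remember for a time proportional to their size (White et al., 2004). Following a proposal of Ganguli and Sompolinsky (2010), Charles, Yap and Rozell (2014) used the restricted isometry property (RIP) to prove that they can store sparse sequences much longer than the number of nodes. Their model allows a pointwise nonlinearity, but their theorems take it to be the identity. Later work has treated multiple input streams (Charles et al., 2017) and sharpened RIP estimates for subsampled transforms (Burstein et al., 2026), again for linear measurements.

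Real neurons saturate, and mean-field calculations suggest a different picture for nonlinear networks. They predict that memory grows only logarithmically with network size (Wallace et al., 2013) and is longest near the transition to chaos (Bertschinger and Natschläger, 2004; Toyoizumi and Abbott, 2011). These calculations concern distances between trajectories or restricted readouts. They do not exclude a better decoder. This gap matters, because the capacity gains from compressed sensing come entirely from nonlinear decoding.

In this paper we close the gap for noisy networks of sigmoidal nodes. We prove a limit that applies to every decoder, and we construct a decoder that attains it, including the leading constant. The analysis uses the exact dynamics, allows ongoing input of order one at each node, and holds on both sides of the transition to chaos. It gives the dependence of the capacity on network size, gain, noise, the singular values of the connectivity and the input statistics.

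## 2 Background

### 2.1 Short Term Memory in Nonlinear Networks

Mean-field theory replaces the input to a node by a Gaussian variable with self-consistent covariance (Molgedey et al., 1992; Massar and Massar, 2013; Poole et al., 2016). Over a fixed number of steps this can be justified rigorously (Moynot and Samuelides, 2002). For zero input the theory places the edge of chaos at $g^2\,\mathbb E f'(H)^2=1$, where $g$ is the gain, $f$ is the nonlinearity and $H$ is the stationary Gaussian input.

The work closest to ours uses such calculations to study readouts. Toyoizumi and Abbott (2011) computed the signal-to-noise ratio of a linear readout of a weak input. Schuecker et al. (2018) and Haruna and Nakajima (2019) computed memory curves for a small number of readout nodes. Takasu and Aoyagi (2025) treated the Gaussian version of our model, with weak inputs and order $\sqrt M$ readout nodes. The decay factor $g\,\mathbb E f'(H)$ in Theorem 3.1 already appears in the discrete-time calculations. Our contribution is to prove that it is the information-theoretic limit, and to find its replacement under strong ongoing input.

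Networks with designed feedforward structure can have much longer memory (Ganguli et al., 2008; Toyoizumi, 2012). Our results concern random connectivity.

### 2.2 Forgetting in Total Variation

Suppose that two equally likely inputs produce state distributions at total variation distance $d_{\rm TV}$. The best decoder identifies the input with probability $(1+d_{\rm TV})/2$. To limit decoders that know the weights, we must bound this distance with the weights held fixed.

The usual method drives two copies of the network with the same noise and shows that they converge. In a chaotic network the copies separate instead. Convergence of mean-field quantities does not suffice either, since a single bit could survive without affecting any of them.

Our approach is to average the Jacobian of the dynamics over all trajectories with the same endpoints. A decoder sees only the final state, so only this average affects it. Conditioning a derivative flow in this spirit goes back to Elworthy and Yor (1993). We show that the averaging gives contraction even when individual Jacobians expand.

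## 3 STM Capacity using Averaged Jacobians

### 3.1 Network Dynamics and the Retention Factor

We consider the network

$$
x_n=f(h_n),\qquad h_n=Wx_{n-1}+z s_n+\sigma\xi_n,\qquad x_0=0. \tag{1}
$$

The inputs are deterministic, with $|s_n|\le s_{\max}$. The feed-forward vector $z$ and the noise vectors $\xi_n$ are independent $\mathcal N(0,I_M)$ vectors, independent of $W$, and $\sigma>0$.

The function $f:\mathbb R\to[-1,1]$ is odd, is concave on $[0,\infty)$, has three bounded continuous derivatives, and has $f'(0)>0$. The main example is $\tanh$.

The connectivity is $W=O\Sigma V$, where $O$ and $V$ are independent and uniform on $SO(M)$ and $\Sigma$ is a real diagonal matrix. We define the gain by $g^2=M^{-1}\operatorname{tr}\Sigma^2$, and assume $\|\Sigma\|_{\rm op}\le B$ and $g\ge 1/B$ for a fixed $B$. The choice $\Sigma=gI$ gives a random orthogonal network. Gaussian matrices are treated in Section 4.1.

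We write $\langle x,y\rangle=x^Ty/M$ and $\|x\|^2=\langle x,x\rangle$. Functions and products of vectors act coordinatewise, and $Z$ denotes a standard normal variable. Positive constants $c,C$ may change from line to line and may depend on $f,\sigma,s_{\max},B$.

The capacity is determined by a scalar recursion, started from $q_0=r_0=0$. At step $k$, let $(H,H')$ be centered Gaussian with variances $Q_k$ and covariance $R_k$, and set

$$
\begin{aligned}
Q_k&=g^2q_{k-1}+s_k^2+\sigma^2, & q_k&=\mathbb E f(H)^2,\\
R_k&=g^2r_{k-1}+s_k^2, & r_k&=\mathbb E f(H)f(H').
\end{aligned}\tag{2}
$$

This is the mean-field description of two trials with the same input and independent noise. Define the *retention factors* and their products by

$$
\lambda_k=g\sqrt{\mathbb E f'(H)f'(H')},\qquad \Lambda(j,n)=\prod_{k=j+1}^n\lambda_k. \tag{3}
$$

Lemma 6.1 shows that $\Lambda(j,n)$ decays exponentially in $n-j$ at every gain. We also use

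$$
v_k=Q_k-R_k,\qquad F_k(a)=\mathbb E f(a+\sqrt{v_k}\,Z).
$$

If $R_k\ge0$ and $A\sim\mathcal N(0,R_k)$, then $r_k=\mathbb E F_k(A)^2$ and $\lambda_k^2=g^2\mathbb E F_k'(A)^2$.

### 3.2 STM Capacity of Finite-Length Inputs

We begin with the recovery of a whole sparse sequence. A decoder is any measurable function of $(W,z,x_N)$. Let $N_M(K)$ be the largest $N$ for which some decoder recovers each $s\in\{0,\pm s_{\max}\}^N$ with at most $K$ nonzero entries with probability at least $2/3$. Let $Q_*$ be the unique solution of the first equation below, and define $\lambda_*$ by the second:

$$
Q_*=\sigma^2+g^2\,\mathbb E f(\sqrt{Q_*}Z)^2,\qquad \lambda_*=g\,\mathbb E f'(\sqrt{Q_*}Z). \tag{4}
$$

**Theorem 3.1.** *We have $0<\lambda_*<1$. If $1\le K=o(\log M)$, then*

$$
N_M(K)=(1+o(1))\,\frac{\log M}{2\log(1/\lambda_*)}. \tag{5}
$$

*For every $K\ge1$, the capacity lies between $c\log M$ and the right side of (5).*

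The proof is in Appendix 6.4. It also shows that the transition is abrupt. A fixed fraction below the length in (5), the sequence is recovered with probability tending to one. A fixed fraction above it, the sign of a single initial pulse can be guessed with probability only $1/2+o(1)$.

This short memory is caused by the nonlinearity. In a linear orthogonal network with $g=1$ and the same noise, an initial pulse gives the state $\pm s_{\max}W^{N-1}z+\mathcal N(0,N\sigma^2I)$. Its sign can then be recovered for any $N=o(M)$.

### 3.3 STM Capacity of Long Input Streams

Theorem 3.1 follows from our main result, which allows an arbitrary input stream of up to exponential length. Write $\mathcal L_n^s$ for the law of $x_n$ given $(W,z)$ under the input $s$.

**Theorem 3.2.**

*(a) For every $\varepsilon>0$ there are constants $C,c$ with the following property. If $j<n$ and the inputs $s,s'$ agree at times $j+1,\dots,n$, then*

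$$
\mathbb E\,d_{\rm TV}(\mathcal L^s_n,\mathcal L^{s'}_n)\le C\sqrt M\,e^{\varepsilon(n-j)}\Lambda(j,n)+Cne^{-cM}. \tag{6}
$$

*(b) Suppose that the input takes values in $\{0,\pm s_{\max}\}$, that $T<n$, and that $\sqrt M\,\Lambda(j,n)\ge\log^4M$ for $n-T\le j\le n$. Then the decoder described below recovers $s_{n-T},\dots,s_n$ from $(W,z,x_n)$ with probability at least $1-C/M-Cne^{-cM}$.*

The two parts are proved in Appendices 6.2 and 6.3.

The decoder works backward in time. Having found $s_{j+1},\dots,s_n$, it runs (2) from $q_j=r_j=0$, sets $m_j=0$ and $w_j=z/\|z\|$, and computes

$$
a_k=Wm_{k-1}+zs_k,\qquad m_k=F_k(a_k),\qquad
w_k=\frac{F_k'(a_k)\,(Ww_{k-1})}{\|F_k'(a_k)\,(Ww_{k-1})\|}. \tag{7}
$$

It declares $s_j=0$ if $|\langle w_n,x_n\rangle|\le M^{-1/2}\log^3M$, and otherwise takes the sign of this inner product. The whole procedure uses $O(\log^2M)$ multiplications by $W$. When the later inputs vanish, the readout vector is simply a multiple of $W^{n-j}z$.

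The two parts of the theorem match. For $\log^2M\le n\le e^{o(M)}$, define the *memory horizon*

$$
T_n=\min\{T:\Lambda(n-T,n)\le M^{-1/2}\}.
$$

By Lemma 6.1(a), $T_n$ is of order $\log M$, and changing the lag by $\gamma\log M$ changes $\Lambda$ by a power of $M$. Hence, for every fixed $\gamma>0$, inputs at lags below $T_n-\gamma\log M$ are recovered. The entire history at lags above $T_n+\gamma\log M$ is forgotten.

The input statistics enter only through (2). For a stationary ergodic input independent of the network, Lemma 6.1(c) shows that $\lambda_k$ approaches a stationary function of the past inputs exponentially fast. The ergodic theorem then gives $T_n/\log M\to1/(2\chi)$ in probability at fixed gain, where $\chi=-\lim_k\mathbb E\log\lambda_k$.

## 4 Other Network Constructions

### 4.1 Non-Orthogonal Constructions

The horizon depends on $\Sigma$ only through $g$. Orthogonal, ill-conditioned and rank deficient networks in our class therefore have the same leading capacity at the same gain.

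Both theorems also hold when $W$ has independent $\mathcal N(0,g^2/M)$ entries. Given its singular values and the sign of its determinant, this matrix has the law in Section 3.1. Except with probability $e^{-cM}$, its operator norm is at most $3g$ and its empirical gain is within $M^{-1/2}$ of $g$. By Lemma 6.1(c), this discrepancy changes $\Lambda(j,n)$ by a factor $\exp(O((n-j)/\sqrt M))$, which affects neither theorem.

### 4.2 The Optimal Gain

Formula (5) turns the edge of chaos hypothesis into a calculation.

**Theorem 4.1.** *Let $f=\tanh$, and let $\mathcal C(g,\sigma)=\lim_{M\to\infty}N_M(K)/\log M$ for fixed $K$. As $\sigma\to0$,*

$$
\max_g\mathcal C(g,\sigma)\sim(2/9)^{1/3}\sigma^{-4/3},
$$

*and every maximizing gain satisfies $g-1\sim(3\sigma^2/4)^{1/3}$. Every solution of the mean-field edge of chaos equation $g^2\mathbb E f'(\sqrt{Q_*}Z)^2=1$ satisfies the same asymptotic relation.*

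The proof is in Appendix 6.4. Tuning the gain can make the coefficient of $\log M$ large when the noise is weak. No fixed gain changes the logarithmic scaling.

## 5 Discussion

We have found the STM capacity of noisy random sigmoidal networks to leading order, with no restriction on the decoder. The two resources that give linear networks long memory, orthogonality and sparsity, do not change the scaling once the nodes saturate. A memory of $T$ steps requires a number of nodes exponential in $T$.

The noise level is fixed as $M$ grows, and our constants are not uniform as $\sigma\to0$. The results therefore do not conflict with the low-noise, linear guarantees of Charles et al. (2014). We have not treated sparse connectivity, feed-forward vectors designed using $W$, or the binary nodes of Wallace et al. (2013). It would be interesting to find how the capacity crosses over from logarithmic to polynomial when the signal and noise shrink with $M$.

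## 6 Appendix

Throughout, $M$ is sufficiently large. Smaller values are absorbed into the constants of Theorem 3.2.

We use standard concentration inequalities (Vershynin, 2018, Chapter 5; Meckes, 2019, Chapter 5). A function that is 1-Lipschitz for the unnormalized Euclidean norm deviates from its mean by more than $u$ with probability at most $2e^{-cu^2}$ under a standard Gaussian law. On the Euclidean unit sphere of $\mathbb R^M$, or on $SO(M)^2$, the bound is $2e^{-cMu^2}$.

### 6.1 Preliminary Estimates

**Lemma 6.1.** *Consider solutions of (2) with a given input, started at time $j$ anywhere in $\mathcal D=\{(q,r):|r|\le q\le1\}$. There is $\rho<1$ such that the following hold for $k>j$.*

*(a) $c\le\lambda_k\le C$, $\;q_k-r_k\ge c$, and $\Lambda(j,k)\le C\rho^{k-j}$.*

*(b) $\mu_k:=g^2\mathbb E(ff')'(H)$ lies in $[0,\lambda_k^2]$. If $R_k\ge0$, so does $\mu_k':=g^2\mathbb E(F_kF_k')'(A)$.*

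*(c) If a sequence in $\mathcal D$ satisfies step $l$ of (2) with error at most $\delta_l$, then its distance at time $k$ from any solution is at most $C\rho^{k-j}+C\sum_{j<l\le k}\rho^{k-l}\delta_l$. The same holds for the $q$-recursion alone. In particular, the products $\Lambda$ of any two solutions agree up to a factor $C$.*

*Proof.* The recursion preserves $\mathcal D$, and the covariance of $(H,H')$ ranges over a compact set of positive definite matrices. All the expectations are therefore smooth in $(Q_k,R_k)$. Since $f'\ge0$ and $f'(0)>0$, the first two bounds in (a) follow.

The Hermite expansion gives $\mathbb E f(H)f(H')=\sum_{p\text{ odd}}\gamma_p(Q_k)R_k^p$ with $\gamma_p\ge0$. Its derivative in $R_k$ is $\lambda_k^2/g^2$. If $r_j\ge0$, convexity on $[0,Q_k]$ gives

$$
\lambda_k^2v_k\le g^2(q_k-r_k)=v_{k+1}-\sigma^2.
$$

Since $\sigma^2\le v_k\le\sigma^2+B^2$, we obtain $\lambda_k^2\le(1-c)v_{k+1}/v_k$, and the product telescopes. For general $r_j$, the solution started from $(q_j,q_j)$ dominates both $|r_k|$ and $\lambda_k$. This proves (a).

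The function $hf(h)$ is nondecreasing in $|h|$, while $f'(h)$ is nonincreasing in $|h|$. Gaussian integration by parts and Chebyshev's association inequality give

$$
0\le\mu_k=\frac{g^2}{Q_k}\mathbb E[Hf(H)f'(H)]\le g^2(\mathbb E f'(H))^2=g^2\gamma_1\le\lambda_k^2.
$$

The derivative $F_k'$ is a convolution of even unimodal functions, so it is also even and unimodal. The same argument gives $0\le\mu_k'\le g^2(\mathbb E F_k'(A))^2\le\lambda_k^2$, with the case $R_k=0$ following by continuity.

The Jacobian of one step of (2) is triangular and bounded, with diagonal entries $\mu_k$ and $\lambda_k^2$. By (a) and (b), a composition of $T$ steps has Lipschitz constant at most $CT\rho^{2T}\le C\rho^T$ on the convex set $\mathcal D$. Summing the effects of the errors proves (c). ∎

The next lemma uses the conditioning technique from the analysis of message passing algorithms (Bolthausen, 2014; Bayati and Montanari, 2011; Rangan et al., 2019).

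Let $\omega$ be randomness independent of $W$ that includes independent standard Gaussian vectors $\zeta_1,\dots,\zeta_{d_0}$. Call $y_1,\dots,y_n$ *queries* if each $y_i$ is a function of $\omega,Wy_1,\dots,Wy_{i-1}$. A *field* is a vector $Wy+\sum_i\alpha_i\zeta_i$ with $y$ in the span of the queries. Its *size* is $\|y\|+|\alpha|$. The *nominal covariance* of two fields is $g^2\langle y,y'\rangle+\alpha\cdot\alpha'$.

**Lemma 6.2.**

*(a) If $0<\delta<c$ and $n\le c\delta^2M$, there is an $M\times n$ standard Gaussian matrix $\Gamma$, independent of $\omega$, with the following property. With probability at least $1-Ce^{-c\delta^2M}$, some linear isometry $\iota$ from the span of the queries into Euclidean $\mathbb R^n$ satisfies $\|Wy-g\Gamma\iota y\|\le\delta\|y\|$ on that span.*

*(b) For fixed $d,d_0,b,\delta$ there is $c>0$ such that, if $n\le cM$, the following holds with probability at least $1-e^{-cM}$. For every $d$-tuple of fields of size at most $b$, the empirical law of its $M$ coordinates is within $\delta$, in quadratic Wasserstein distance, of the centered Gaussian law with the nominal covariance.*

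*Proof.* Orthonormalize the queries in order, adding a new direction whenever a query is linearly dependent on earlier ones. This gives a matrix $Y_0$ with Euclidean orthonormal columns. Put $Y_1=VY_0$. Orthonormalize in the same way to write $\Sigma Y_1=YS$ with $S$ triangular, and put $Y_2=OY$.

Given everything revealed so far, each new column of $Y_1$ is uniform among the unit vectors orthogonal to its earlier columns. The same is true of $Y_2$. Hence $Y_1$ and $Y_2$ are uniform frames, independent of each other and of $\omega$, and $WY_0=Y_2S$.

We may write $Y_2=\Gamma(\Gamma^T\Gamma)^{-1/2}$ with $\Gamma$ Gaussian and independent of $\omega$. Concentration and a $1/4$-net of the unit sphere of $\mathbb R^n$ show, with the stated probability, that $S^TS=Y_1^T\Sigma^2Y_1$ is within $c\delta$ of $g^2I$ and $\Gamma^T\Gamma/M$ is within $c\delta$ of $I$. The polar decomposition of $S$ proves (a).

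For (b), part (a) lets us replace the fields by linear combinations of the columns of $\Gamma$ and the $\zeta_i$. For fixed bounded coefficients, the Wasserstein distance has mean $o(1)$ and is $C/\sqrt M$-Lipschitz in these Gaussian vectors. A sufficiently fine net of coefficients has $e^{C(n+d_0)}$ points. Concentration and a union bound finish the proof. ∎

Convergence in this Wasserstein distance implies convergence of the averages of continuous functions of at most quadratic growth. The test functions below range over compact families, so this convergence is uniform.

**Lemma 6.3.** *Fix $L$ and $\tau>0$. With probability at least $1-e^{-cM^2}$, where $c=c(L,\tau)$, the following holds for all diagonal matrices $D_l,D_l'$ with entries in $[0,f'(0)]$. With $J_l=D_lW\cdots D_1W$ and $J_l'=D_l'W\cdots D_1'W$,*

$$
\left|\frac{\operatorname{tr}J_L^TJ_L'}M-\prod_{l=1}^L\frac{g^2\operatorname{tr}D_lD_l'}M\right|\le\tau,
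\qquad \frac{|\operatorname{tr}J_l|}M\le\tau\quad(1\le l\le L).
$$

*Proof.* Fix the diagonal matrices, take an independent standard Gaussian vector $u$, and use $J_lu$ and $J_l'u$ as queries, with $J_0=J_0'=I$. Lemma 6.2(a) and the law of large numbers for $\Gamma^TD_lD_l'\Gamma/M$ and $\Gamma^TD_lu/M$ give

$$
\langle J_lu,J_l'u\rangle=\frac{g^2\operatorname{tr}D_lD_l'}M\langle J_{l-1}u,J_{l-1}'u\rangle+o(1),\qquad \langle u,J_lu\rangle=o(1).
$$

These hold in probability and in mean, uniformly in the diagonal matrices. Thus the expected normalized traces have the stated values up to $o(1)$. Each normalized trace is $C/\sqrt M$-Lipschitz in $(O,V)$, so a fixed deviation has probability at most $e^{-cM^2}$. An entrywise net of the diagonal matrices has only $e^{CM}$ points. ∎

### 6.2 Proof of the Forgetting Bound

Run (1) from a state $x_0\in[-1,1]^M$, where $(x_0,z)$ is independent of $W$ and the noise. Let $\varphi:\mathbb R^M\to[-1,1]$ be a test function, which may depend on $(W,z,x_0)$. For $j<t$, let $\psi_j(x)$ be the expectation of $\varphi(h_t)$ over the noise, given $x_j=x$, and put

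$$
G_j=\sup_{\|y\|\le1}|D\psi_j(x_j)[y]|.
$$

Gaussian smoothing shows that $\psi_j$ is smooth and $G_j\le B\sqrt M/\sigma$. Our main task is the following estimate.

**Theorem 6.4.** *For every $\varepsilon>0$ there are $C,c$ such that, for $1\le t\le cM$,*

$$
(\mathbb E G_0^2)^{1/2}\le C\sqrt M\,e^{2\varepsilon t}\Lambda(0,t).
$$

The proof works on blocks of $2L$ steps. We split a perturbation into a part that changes the mean and variance of the state, and a remainder. The first part is controlled by a linearized mean-field recursion, and the second by averaging Jacobians.

Parameters are chosen in the order $\varepsilon,L,\tau,(\theta,b),\delta$, and none depends on $M$. Constants $C$ may depend on $\varepsilon$. Outside Lemma 6.9, their dependence on $L$ is marked by a subscript. The constants $c$ in failure probabilities and in the restriction $t\le cM$ may depend on all these parameters.

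#### Means and Fluctuations

Consider a block starting at a time $j$ with $j+2L<t$, and relabel that time as $0$. The *history* consists of $W$, $z$ and everything up to this time. We write $\mathbf P,\mathbf E$ for probability and expectation given the history, and $\mathcal F_k$ for the information up to time $k$.

Run (2) from $q_0=r_0=\|x_0\|^2$, and write $\Lambda_k=\lambda_1\cdots\lambda_k$ for this solution. By Lemma 6.1(c), it agrees with the original product up to a constant. Define

$$
m_0=x_0,\quad a_k=Wm_{k-1}+zs_k,\quad m_k=F_k(a_k),\quad
\tilde h_k=h_k-a_k,\quad\tilde x_k=x_k-m_k.
$$

The $a_k$ and $m_k$ are determined by the history, and $\tilde h_k=W\tilde x_{k-1}+\sigma\xi_k$. The *sibling* $h_k^*$ is obtained from $h_k$ by replacing $\xi_k$ with an independent copy $\xi_k^*$. Put $\tilde h_k^*=h_k^*-a_k$, and include $h_k^*$ in $\mathcal F_k$.

Take four independent noise vectors at each time in the block, and consider all paths that use one of the four at each time. Call the history *$\delta$-regular* if $\|z\|\le2$ and, with $\mathbf P$-probability at least $1-\delta$, the joint empirical law of the $a_k$ and all these $h_k$ is within $\delta$ of its nominal Gaussian law. Apply Lemma 6.2(b), with the past states included among the queries. Markov's inequality then shows that the history is $\delta$-regular with probability at least $1-e^{-cM}$.

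We write $X\approx Y$ if $X-Y\to0$ in $\mathbf P$-probability as $\delta\to0$, uniformly over $M$, inputs and $\delta$-regular histories. The quantities involved have bounded moments of every order, so convergence also holds in mean square.

**Lemma 6.5.** *Up to errors $\approx0$, the nominal covariances satisfy (a)–(c).*

*(a) $a_k$ has variance $R_k$, $\tilde h_k$ has variance $v_k$, and $\tilde h_k,\tilde h_k^*$ have covariance $v_k-\sigma^2$.*

*(b) $\tilde h_k$ is uncorrelated with every $a_l$, with fluctuations at other times, and with fluctuations of an independent path.*

*(c) For two paths that share their noise up to time $i$ and use independent noise afterward, the covariance of their fields at time $k>i$ is given by (2) started from $(q_i,q_i)$.*

*Moreover, let $Y$ be a continuous coordinatewise function, of at most linear growth, of the $a_l$ and the fields of one path and a sibling. Call $Y$ centered if its conditional mean given the $a_l$ vanishes under the Gaussian law just described. For centered $Y$, we have $\langle u,Y\rangle\approx0$ uniformly over fixed $u$ with $\|u\|\le1$.*

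*Proof.* If $Y^\circ$ is an independent copy of a random vector $Y$, Cauchy–Schwarz gives

$$
\mathbf E\langle u,Y\rangle^2=\langle u\otimes u,\mathbf E\,Y\otimes Y\rangle\le\|u\|^2\big(\mathbf E\langle Y,Y^\circ\rangle^2\big)^{1/2}. \tag{8}
$$

By induction on $k$,

$$
\|m_k\|^2\approx r_k,\quad\|\tilde x_k\|^2\approx q_k-r_k,\quad
\langle\tilde x_k,m_k\rangle\approx0,\quad\langle\tilde x_k,\tilde x_k^\circ\rangle\approx0.
$$

Indeed, these are exact at $k=0$. At time $k-1$ they determine the nominal covariance of $(a_k,\tilde h_k,\tilde h_k^\circ)$, and regularity then gives them at time $k$. This proves (a).

By (8), $\tilde x_k$ is nearly orthogonal to every bounded vector independent of it. This gives the first and third assertions in (b). Next, $\langle\tilde x_k,\tilde x_l\rangle\approx0$ for $k<l$, by induction from $\tilde x_0=0$: the statement for $(k-1,l-1)$ makes $\tilde h_k,\tilde h_l$ independent of each other and of the $a$'s in the Gaussian law. This completes (b).

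Part (c) follows by the same one-step induction as (a). Finally, for centered $Y$, regularity and (b) give $\langle Y,Y^\circ\rangle\approx0$, so (8) applies. ∎

#### Decomposition of a Perturbation

Put $d_k=f'(h_k)-F_k'(a_k)$, and let $\Xi_k(a)$ be the covariance of $f'(a+\sqrt{v_k}Z)$ and $f(a+\sqrt{v_k}Z)$. In scalar expectations we write $H=A+\sqrt{v_k}Z$. Given $u\in\mathbb R^M$ and $\beta\in\mathbb R$, let $p=\beta(q_{k-1}-r_{k-1})$ and define

$$
\begin{aligned}
w^+&=F_k'(a_k)u+g^2pF_k''(a_k),\\
p^+&=\langle u,\Xi_k(a_k)\rangle+g^2p\,\mathbb E\big[f''(H)(f(H)-F_k(A))+f'(H)^2\big],\\
\beta^+&=p^+/(q_k-r_k),\\
e_k(u,\beta)&=f'(h_k)(u+\beta\tilde h_k^*)-w^+-\beta^+\tilde x_k.
\end{aligned}\tag{9}
$$

Starting from a vector $w_0$ and $\beta_0=p_0=0$, put $u_k=Ww_{k-1}$. Let $(w_k,p_k,\beta_k)$ be the output of (9) for $(u_k,\beta_{k-1})$. These quantities are linear in $w_0$, with coefficients determined by the history.

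By the chain rule,

$$
\mathbf E\,D\psi_{k-1}(x_{k-1})[w_{k-1}+\beta_{k-1}\tilde x_{k-1}]
=\mathbf E\,D\psi_k(x_k)\big[f'(h_k)(u_k+\beta_{k-1}W\tilde x_{k-1})\big].
$$

We may replace $W\tilde x_{k-1}$ by $\tilde h_k^*$, because their difference $\sigma\xi_k^*$ is independent of the path and has mean zero. Iterating gives the exact identity

$$
D\psi_0(x_0)[w_0]=\mathbf E\,D\psi_L(x_L)[w_L+\beta_L\tilde x_L]
+\sum_{k=1}^L\mathbf E\,D\psi_k(x_k)[e_k(u_k,\beta_{k-1})]. \tag{10}
$$

The coefficients in (9) were chosen to make the remainders nearly orthogonal to the trajectory.

**Lemma 6.6.** *Fix a bound on $|\beta|$ and on the entries of $u$, and let $e=e_k(u,\beta)$. Then $\langle e,y\rangle\approx0$ uniformly over fixed $\|y\|\le1$, and $\langle e,x_l\rangle\approx0$ for $0\le l\le2L$.*

*Proof.* We have $e=ud_k+\beta Y_k-\beta^+\tilde x_k$, where

$$
Y_k=f'(h_k)\tilde h_k^*-(v_k-\sigma^2)F_k''(a_k).
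$$

The vectors $d_k,Y_k,\tilde x_k$ are centered, and $\|uy\|$ is bounded. This proves the first claim, and in particular $\langle e,m_l\rangle\approx0$.

For $l\ne k$, the products of these three vectors with $\tilde x_l$ are centered, so $\langle e,\tilde x_l\rangle\approx0$. For $l=k$, the vector $d_k\tilde x_k-\Xi_k(a_k)$ is centered. Gaussian integration by parts shows that $\beta\langle Y_k,\tilde x_k\rangle$ is asymptotic to the second term of $p^+$. Hence $\langle e,\tilde x_k\rangle\approx p^+-\beta^+(q_k-r_k)=0$. ∎

#### The Mean-Field Part

The worst direction $w_0$ depends on $W$, so we need bounds for all directions at once.

**Lemma 6.7.** *Given $L$ and $\tau$, there are $\theta>0$ and $b<\infty$ such that, with probability at least $1-e^{-cM}$, the following hold for all $\|w_0\|\le1$ and $1\le k\le L$.*

*(a) $\|w_k\|+|\beta_k|\le Ce^{\varepsilon k}\Lambda_k$, where $C$ does not depend on $L$.*

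*(b) If $w_0$ has at most $\theta M$ nonzero entries, then $\|u_k\mathbf 1_{|u_k|>b}\|\le\tau$.*

*Proof.* First choose $w_0$ uniformly on $\|w_0\|=1$, independently of the history. The $w_k$ are then queries. Put $o_k=\langle w_k,m_k\rangle$ and $\pi_k=p_k+o_k$.

Apply Lemma 6.2(b) with $d=2$ and a tolerance $\delta_1$ to the pairs $(u_k,a_k)$, after dividing $u_k$ by $\|w_{k-1}\|+|p_{k-1}|$. The failure probability is at most $e^{-c_1M}$, where $c_1$ depends on $\delta_1$ but not on $L$. The nominal variance of $u_k$ is $g^2\|w_{k-1}\|^2$, and its covariance with $a_k$ is $g^2o_{k-1}$. On a sufficiently regular history, the variance of $a_k$ is within $\delta_1$ of $R_k$. Gaussian integration by parts in (9) gives

$$
\begin{aligned}
\pi_k&=\mu_k\pi_{k-1}+\text{error},\\
o_k&=\lambda_k^2o_{k-1}+g^2\pi_{k-1}\mathbb E[F_k(A)F_k''(A)]+\text{error},\\
\|w_k\|&\le\lambda_k\|w_{k-1}\|+C(|o_{k-1}|+|\pi_{k-1}|)+\text{error}.
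\end{aligned}
$$

The last line uses $\mathbb E[U^2\phi(A)]=\operatorname{Var}(U)\,\mathbb E\phi(A)+\operatorname{Cov}(U,A)^2\,\mathbb E\phi''(A)$. Each error is at most $\delta_2(\|w_{k-1}\|+|p_{k-1}|)$, where $\delta_2\to0$ with $\delta_1$, independently of $L$.

Without the errors, this system is dominated by triangular matrices with diagonal $(\lambda_k^2,\lambda_k^2,\lambda_k)$. Expand their product over any interval. A term that spends its first $i$ steps in the variables $\pi,o$ is at most $C\rho^i$ times the product of the $\lambda_k$ over the interval, and there are $O(i+1)$ such terms. So the matrix product has norm at most $C\prod\lambda_k$. Restoring the errors multiplies this bound by at most $(1+C\delta_2)^k$. Choosing $\delta_1$ in terms of $\varepsilon$ proves (a) for the random direction.

By Markov's inequality, outside an exponentially unlikely set of histories, the directions that fail have measure at most $e^{-c_1M/2}$. Let $y$ be a unit top right singular vector of $w_0\mapsto(w_k,\beta_k)$. For a small $c_2$ depending only on $c_1$, the set $\{|\langle w_0,y\rangle|\ge c_2\}$ has measure greater than $e^{-c_1M/2}$. It therefore contains a direction that does not fail. The norm of the map is thus at most $Ce^{\varepsilon k}\Lambda_k/c_2$, which proves (a).

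For (b), the maps $w_0\mapsto u_k$ have norm at most $C_L$. Take a net of the $\theta M$-sparse unit ball with mesh $\tau/(8C_L)$. The logarithm of its size, divided by $M$, tends to zero with $\theta$. For small $\theta$, we may therefore apply Lemma 6.2(b) with $d=1$ and tolerance $\tau/8$ at every net point. For every sparse $w_0$, the empirical law of $u_k$ is then within $\tau/4$ of a centered Gaussian law of variance at most $C_L$. Now use $|u|\mathbf 1_{|u|>b}\le2(|u|-b/2)_+$ and take $b$ large. ∎

#### Trajectories with the Same Endpoints

Fix $1\le k\le L$. Given $\mathcal F_k$ and $h_{k+L}$, draw a conditionally independent copy $h'_{k+1},\dots,h'_{k+L}$ of the path, so that $h'_{k+L}=h_{k+L}$. Given only $\mathcal F_k$, this copy has the law of an ordinary forward path. Define

$$
J=D_{k+L}W\cdots D_{k+1}W,\quad D_l=\operatorname{diag}f'(h_l),\qquad
\Theta=\prod_{l=k+1}^{k+L}g^2\langle f'(h_l),f'(h_l')\rangle,
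$$

and define $J'$ from $h'$ in the same way. For an $\mathcal F_k$-measurable vector $e$, the chain rule gives

$$
\mathbf E\,D\psi_k(x_k)[e]=\mathbf E\,D\psi_{k+L}(x_{k+L})\big[\mathbf E(Je\mid\mathcal F_k,h_{k+L})\big].
$$

By Cauchy–Schwarz and conditional independence,

$$
|\mathbf E\,D\psi_k(x_k)[e]|^2\le\mathbf E\,G_{k+L}^2\cdot\mathbf E\langle Je,J'e\rangle. \tag{11}
$$

We first bound $\Theta$, and then compare $\langle Je,J'e\rangle$ with $\Theta\|e\|^2$.

**Lemma 6.8.** *If $L$ is large enough in terms of $\varepsilon$, then $\Theta\le e^{2\varepsilon L}(\Lambda_{k+L}/\Lambda_k)^2$ with $\mathbf P$-probability tending to one as $\delta\to0$ and $M\to\infty$.*

*Proof.* Lemma 6.5 applies to each of the two paths separately. It gives $g^2\langle f'(h_l),f'(h_l')\rangle\approx\lambda_l^2+g^2\langle d_l,d_l'\rangle$. Put $y_l=g^2d_l/\lambda_l^2$, whose entries are bounded by $C$. Since $1+u\le e^u$, it suffices to prove $\sum_l\langle y_l,d_l'\rangle\le\varepsilon L$ with probability tending to one.

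Fix a lag $\ell$. For a forward path, put $\bar d_l=\mathbf E(d_l\mid\mathcal F_{l-\ell})$, which is a function of $x_{l-\ell}$. Its squared norm is the conditional expectation of the inner product of two versions of $d_l$ that branch at time $l-\ell$. Lemmas 6.5(c) and 6.1(c) give $\|\bar d_l\|^2\le C\rho^\ell$ with probability tending to one. The same holds for $\bar d_l'$, the same function evaluated on $h'$. Choose $\ell$ so that these terms contribute at most $\varepsilon L/3$ to the sum.

For fixed $y_l$, the quantity $\langle y_l,d_l-\bar d_l\rangle$ is conditionally centered and is $C_\ell/\sqrt M$-Lipschitz in the last $\ell$ noise vectors. Multiply the conditional subgaussian moment bounds along each residue class modulo $\ell$. For a forward path and any fixed bounded $y_l$, this gives

$$
\mathbf P\Big(\sum_{l=k+\ell}^{k+L-1}\langle y_l,d_l-\bar d_l\rangle>\frac{\varepsilon L}3\,\Big|\,\mathcal F_k\Big)\le\ell e^{-c_\ell\varepsilon^2LM}, \tag{12}
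$$

where $c_\ell$ does not depend on $L$.

Now condition on the path $h$, which fixes the $y_l$. With probability tending to one, $\|h_{k+L}\|\le C$. The transition densities into this endpoint from any two states in $[-1,1]^M$ then differ by a factor at most $e^{CM}$. Hence the law of $h'_{k+1},\dots,h'_{k+L-1}$ has density at most $e^{CM}$ with respect to the forward law, where $C$ does not depend on $L$. For large $L$, the bound (12) absorbs this factor and applies to $h'$. The omitted terms contribute at most $C\ell\le\varepsilon L/3$. ∎

Lemma 6.3 says that $\langle Je,J'e\rangle$ is close to $\Theta\|e\|^2$ for most directions $e$. Our remainders depend on $W$, so a further argument is needed. The next lemma shows that the orthogonality in Lemma 6.6 is enough. Write

$$
\Delta(e)=\big|\langle Je,J'e\rangle-\Theta\|e\|^2\big|.
$$

**Lemma 6.9.** *Fix $L,\tau$ and $b_0$. There is $\delta'>0$ such that, for any fixed inputs and $\|z\|\le2$, the following holds with probability at least $1-e^{-M}$ over $W$. Let $x_0\in[-1,1]^M$ be arbitrary, and let*

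$$
e=f'(h_k)(u+\beta h_k^*)+\beta'x_k+w,\qquad\|u\|,\|w\|,|\beta|,|\beta'|\le b_0,
$$

*with arbitrary parameters that do not depend on the noise in the block. Suppose that $\mathbf P(|\langle e,y\rangle|>\delta')\le\delta'$ for each $y=x_l$ with $l\le k+L$, and for each fixed $y$ with $\|y\|\le1$. Then $\mathbf P(\Delta(e)>\tau)\le\tau$.*

*Proof.* Let $\kappa$ be small, and let $\nu$ be the even integer nearest to $\kappa^{-1/2}$. In this proof, constants may depend on $L,\tau,b_0$ but not on $\kappa$. We choose $\delta'$ after $\kappa$.

A *sample* consists of $h_1,\dots,h_{k+L}$, the sibling $h_k^*$, and $h'_{k+1},\dots,h'_{k+L-1}$. Its *states* are $x_0$, the $f(h_l)$ and the $f(h_l')$. Its density is a product of Gaussian transition densities divided by $\mathcal Z_W$, the density of $h_{k+L}$ given $x_k$. Call it *bounded* if all its fields have norm at most $B+2s_{\max}+2\sigma$. This has probability $1-o(1)$.

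*Step 1: independent samples and a net.* Suppose that the lemma's conclusion fails for $W$, with some $x_0$ and parameters satisfying its hypothesis. Draw $\nu$ independent samples, with vectors $e^1,\dots,e^\nu$. If $\delta'$ is small, then with probability at least $\tau^\nu/2$:

- all samples are bounded, and $\Delta(e^\alpha)>\tau$ for every $\alpha$;
- each $e^\alpha$ has inner product at most $\kappa$ in absolute value with every state of every sample, and with every other $e^{\alpha'}$.

For the primed states of the same sample, we have used that $(e,h')$ and $(e,h)$ have the same law. For other samples we have used independence.

Round $x_0$ and the parameters to a $\kappa$-net of size $(C/\kappa)^{CM}$. On bounded samples, this changes the inner products and $\Delta$ by at most $C\kappa$. It changes the density of each sample by a factor at most $e^{C\kappa M}$, since only the transitions out of $x_0$ are affected. So for some net point the event above, with $\tau/2$ and $C\kappa$ in place of $\tau$ and $\kappa$, has probability at least $e^{-C_0\kappa\nu M}$.

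On this event $c\le\|e^\alpha\|\le C$. Normalize these vectors and orthonormalize them using the inverse square root of their Gram matrix. Each normalized vector moves by at most $C\nu\kappa$. The resulting vectors $\hat e^\alpha$ satisfy $\Delta(\hat e^\alpha)>\tau_1$, with $\tau_1>0$ independent of $\kappa$. For a fixed net point, they are functions of the samples up to time $k$ and do not otherwise involve $W$. Whenever the $e^\alpha$ are linearly dependent, define the $\hat e^\alpha$ to be a fixed orthonormal frame.

*Step 2: a rotation.* Draw a uniform orthonormal frame $y^1,\dots,y^\nu$ orthogonal to all the $\hat e^\alpha$. Let $\Pi$ exchange $\hat e^\alpha$ with $y^\alpha$ for each $\alpha$ and fix the orthogonal complement. Since $\nu$ is even, $\Pi\in SO(M)$. Put $W'=W\Pi$.

With conditional probability at least $1/2$, each $y^\alpha$ has inner product at most $\kappa$ in absolute value with every state. On the event of Step 1 we then have $\|(W-W')x\|\le C\kappa\sqrt\nu$ for every state $x$. Replacing $W$ by $W'$ changes the product of all the Gaussian transition densities by a factor at most $e^{C\kappa\nu^{3/2}M}$.

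To compare the denominators, we use the likelihood ratio argument familiar from planted models (see Achlioptas and Coja-Oghlan, 2008). Given the samples up to time $k$ and the frame, the endpoints are independent with densities $\mathcal Z_W^\alpha$. Thus $\prod_\alpha\mathcal Z_{W'}^\alpha/\mathcal Z_W^\alpha$ has mean one. It exceeds $e^{2C_0\kappa\nu M}$ with probability at most $e^{-2C_0\kappa\nu M}$.

Let $\mathsf p_W$ be the joint density of the samples. For a net point, let $\mathsf b(W)$ be the probability, over the samples and the frame, that

$$
\Delta(\hat e^\alpha)>\tau_1\ \text{ for all }\alpha,\qquad
\mathsf p_W\le e^{C\kappa\nu^{3/2}M}\,\mathsf p_{W'}. \tag{13}
$$

We have shown that failure of the lemma implies $\mathsf b(W)\ge\frac14e^{-C_0\kappa\nu M}$ for some net point.

*Step 3: averaging over $W$.* Fix a net point. In the integral defining $\mathbb E\,\mathsf b(W)$, use (13) to replace $\mathsf p_W$ by $\mathsf p_{W'}$. For fixed samples and frame, $W\mapsto W\Pi$ preserves the law of $W$. Changing variables gives

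$$
\mathbb E\,\mathsf b(W)\le e^{C\kappa\nu^{3/2}M}\,
\mathbb E_{W'}\int\mathsf p_{W'}(\omega)\,
\mathbb P_y\big(\Delta_{W'\Pi}(\hat e^\alpha)>\tau_1\text{ for all }\alpha\big)\,d\omega. \tag{14}
$$

Here $\omega$ denotes the samples, and the subscript on $\Delta$ gives the matrix used in $J,J'$. In the inner probability, $W'$ and all the diagonal matrices are fixed, and only the frame is random.

For sample $\alpha$, put $t_l=D_{k+l}W'\cdots D_{k+1}W'y^\alpha$ for $1\le l\le L$, and define $t_l'$ similarly. Note that $W'\Pi\hat e^\alpha=W'y^\alpha$, and that $\Pi$ is the identity on the orthogonal complement of the two frames. Therefore, for a small constant $\tau_2$, the inequality $\Delta_{W'\Pi}(\hat e^\alpha)>\tau_1$ forces one of two events:

1. Either $|\langle t_L,t_L'\rangle-\Theta|>\tau_2$, or some $t_l$ or $t_l'$ has projection of norm greater than $\tau_2$ on the span of $\hat e^1,\dots,\hat e^\nu,y^1,\dots,y^\alpha$.
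2. Some $t_l$ or $t_l'$ has projection of norm greater than $\tau_2$ on the span of $y^{\alpha+1},\dots,y^\nu$.

Assume that $W'$ satisfies Lemma 6.3 with tolerance $\tau_2/4$. Given $y^1,\dots,y^{\alpha-1}$, the vector $y^\alpha$ is uniform on a sphere of codimension at most $2\nu$. The quadratic forms $\langle t_L,t_L'\rangle$, $\langle y^\alpha,t_l\rangle$ and $\langle y^\alpha,t_l'\rangle$ have means within $O(\nu/M)$ of the normalized traces in that lemma. Projections on the vectors already fixed have mean norm $O(\sqrt{\nu/M})$.

Concentration on the sphere bounds the conditional probability of event 1 by $e^{-cM}$, with $c$ independent of $\nu$. Revealing the frame in reverse order gives the same bound for event 2. At least half the indices must have the same type of event, so the inner probability in (14) is at most $2^{\nu+1}e^{-c\nu M/2}$.

Lemma 6.3 fails with probability at most $e^{-cM^2}$. Markov's inequality and a union bound over the net now bound the failure probability of the present lemma by

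$$
2^{\nu+4}\exp\!\Big(M\big[C\log(C/\kappa)+C\kappa\nu^{3/2}-c\nu/2\big]\Big).
$$

Since $\nu\sim\kappa^{-1/2}$, this is at most $e^{-M}$ when $\kappa$ is small. ∎

#### Completing the Argument

*Proof of Theorem 6.4.* Define $S_j$ like $G_j$, but with the supremum restricted to vectors with at most $\theta M$ nonzero entries. Within a block, write $\bar G_k=(\mathbf E G_k^2)^{1/2}$ and $\bar S_k=(\mathbf E S_k^2)^{1/2}$. Suppose that the history is $\delta$-regular and satisfies Lemma 6.7, and Lemma 6.9 for every $k\le L$ with $b_0=C_L$. This fails with probability at most $e^{-cM}$.

Let $\|w_0\|\le1$. By Lemma 6.7(a), the first term of (10) is at most $Ce^{\varepsilon L}\Lambda_L\bar G_L$ in absolute value.

For the other terms, write $u_k=u^\flat+u^\sharp$, where $u^\sharp$ contains the entries larger than $b$ in absolute value. Since $\|u_k\|\le C_L$, we may enlarge $b$ so that $u^\sharp$ has at most $\theta M$ nonzero entries and $|\langle u^\sharp,\Xi_k(a_k)\rangle|\le\tau$.

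By Lemma 6.6, the vector $e=e_k(u^\flat,\beta_{k-1})$ satisfies the hypothesis of Lemma 6.9 when $\delta$ is small. Also $\mathbf E\|e\|^2\le Ce^{2\varepsilon k}\Lambda_k^2$ and $\mathbf E\|e\|^4\le C_L$. Lemmas 6.8 and 6.9, with Cauchy–Schwarz on their exceptional events, give

$$
\mathbf E\langle Je,J'e\rangle\le Ce^{2\varepsilon(k+L)}\Lambda_{k+L}^2+C_L\sqrt\tau.
$$

For $\tau$ small in terms of $L$, the first term absorbs the second. By (11), this part of (10) is at most $Ce^{\varepsilon(k+L)}\Lambda_{k+L}\bar G_{k+L}$.

The vector $e_k(u^\sharp,0)$ is within $C\tau$ of the sparse vector $u^\sharp d_k$. It contributes at most $C\|u^\sharp\|\bar S_k+C\tau\bar G_k$. In general $\|u^\sharp\|\le Ce^{\varepsilon k}\Lambda_k$. If $w_0$ is itself sparse, Lemma 6.7(b) gives $\|u^\sharp\|\le\tau$. Taking suprema over $w_0$, we obtain

$$
S_0\le X,\qquad G_0\le X+C\sum_{k=1}^Le^{\varepsilon k}\Lambda_k\bar S_k,
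$$

where

$$
X=C\sum_{k=L}^{2L}e^{\varepsilon k}\Lambda_k\bar G_k+C\tau\sum_{k=1}^L\bar G_k.
$$

Return to the original time labels. Put

$$
\mathcal G_j=\frac{(\mathbb E G_j^2)^{1/2}}{e^{2\varepsilon(t-j)}\Lambda(j,t)},
$$

and define $\mathcal S_j$ similarly. Exceptional histories contribute at most $\sqrt M\,C^te^{-cM}$ to these ratios. This is at most one when $t/M$ is small enough. Minkowski's inequality gives, for $j+2L<t$,

$$
\mathcal S_j\le\gamma\max_{j<i<t}\mathcal G_i+1,\qquad
\mathcal G_j\le\gamma\max_{j<i<t}\mathcal G_i+C_1\max_{j<i\le j+L}\mathcal S_i+1.
$$

Here $\gamma=Ce^{-\varepsilon L}+C_L\tau$, and $C_1$ does not depend on $L$. Choose $L$ and then $\tau$ so that $(1+C_1)\gamma\le1/2$. For $j+3L<t$ we get $\mathcal G_j\le\frac12\max_{j<i<t}\mathcal G_i+C$. For the last $3L$ indices, Gaussian smoothing gives $\mathcal G_j\le C_L\sqrt M$. Backward induction proves the theorem. ∎

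*Proof of Theorem 3.2(a).* We may assume that $e^{2\varepsilon}\rho<1$. To compare the network started at $x_0$ with the network started at zero, let $\varphi$ be the sign of the difference of the two densities of $h_t$. Integrate Theorem 6.4 along the segment from $0$ to $x_0$. The expected total variation distance is at most $C\sqrt M e^{2\varepsilon t}\Lambda(0,t)$ for $t\le cM$. For larger $t$ it is at most $Ce^{-cM}$, because further steps cannot increase the distance.

Let $\mathcal L^{(i)}$ be the law of $x_n$, given $(W,z)$, when the state is reset to zero at time $i$. A reset at time $i-1$ produces the state $f(zs_i+\sigma\xi_i)$ at time $i$, which does not involve $W$. The comparison just proved therefore gives

$$
\mathbb E\,d_{\rm TV}(\mathcal L^{(i-1)},\mathcal L^{(i)})\le C\sqrt M e^{2\varepsilon(n-i)}\Lambda(i,n)+Ce^{-cM}.
$$

Summing over $i\le j$ with Lemma 6.1(a) yields

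$$
\mathbb E\,d_{\rm TV}(\mathcal L_n^s,\mathcal L^{(j)})\le C\sqrt M e^{2\varepsilon(n-j)}\Lambda(j,n)+Cne^{-cM}. \tag{15}
$$

The law $\mathcal L^{(j)}$ is the same for $s$ and $s'$, and their products $\Lambda(j,n)$ agree up to a constant. The triangle inequality, with $\varepsilon/2$ in place of $\varepsilon$, proves (6). ∎

### 6.3 Proof of the Recovery Guarantee

We now prove Theorem 3.2(b). Its hypothesis implies $T\le C\log M$. By (15), we may reset the network a sufficiently large multiple of $\log M$ steps before time $n$, at a cost $1/M+Cne^{-cM}$ in probability. We may thus assume $n\le C\log M$.

It suffices to show that each decision is correct with probability $1-e^{-c\log^2M}$ when (7) is run with the true later inputs. Fix $j$, and use the solution of (2) started from $q_j=r_j=0$.

The vectors $x_k,m_k,w_k$ form $O(\log M)$ queries. Put $\eta=M^{-1/2}\log^2M$. Each average below has the form $u^p\phi(a,h)$, where $p\le2$, $\phi$ is bounded and Lipschitz, and $u,a,h$ are fields of bounded size. We claim that all these averages equal their nominal Gaussian values up to $O(\eta)$, except with probability $e^{-c\log^2M}$.

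To see this, apply Lemma 6.2(a) with $\delta=M^{-1/2}\log M$. With the stated probability, the rows of $\Gamma$ and the entries of $z$ and the noise have Euclidean norm at most $\log M$. Replacing the fields by their Gaussian versions then costs $O(\eta)$. For fixed coefficients, Bernstein's inequality bounds the probability of a deviation $\eta$ by $2e^{-c\log^4M}$. A net of mesh $M^{-2}$ has $e^{O(\log^2M)}$ points, which proves the claim.

By Lemma 6.1(b), the error $\epsilon_k=|\|m_k\|^2-r_k|$ satisfies

$$
\epsilon_k\le(\lambda_k^2+C\epsilon_{k-1})\epsilon_{k-1}+C\eta,\qquad\epsilon_j=0.
$$

Lemma 6.1(a) and induction give $\epsilon_k=O(\eta)$. Let $o_k=\langle w_k,m_k\rangle$, and let $b_k$ be the denominator in (7). Gaussian integration by parts gives

$$
b_k^2=\lambda_k^2+O(o_{k-1}^2+\eta),\qquad b_ko_k=\mu_k'o_{k-1}+O(\eta),\qquad o_j=0.
$$

Since $\mu_k'\le\lambda_k^2$, the same induction gives $o_k=O(\eta)$ and $b_k=\lambda_k+O(\eta)$.

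Now put $\kappa_k=\langle w_k,x_k\rangle$. Let $(A,H)$ have the nominal law of $(a_k,h_k)$, and let $H^\circ=A+\sqrt{v_k}Z$ with $Z$ independent. Another integration by parts gives

$$
b_k\kappa_k=g^2\,\mathbb E[f'(H^\circ)f'(H)]\,\kappa_{k-1}+O(\eta). \tag{16}
$$

The expectation lies in $[c,C]$, since $(H^\circ,H)$ has a bounded, uniformly positive definite covariance.

To identify it, note that $\|x_k\|^2$ obeys the $q$-recursion with error $O(\eta)$. It therefore equals $q_k+O(\rho^{k-j}+\eta)$. Also

$$
\langle m_k,x_k\rangle=\mathbb E f(H^\circ)f(H)+O(\eta),\qquad
\operatorname{Cov}(H^\circ,H)=g^2\langle m_{k-1},x_{k-1}\rangle+s_k^2.
$$

Thus $(q_k,\langle m_k,x_k\rangle)$ lies within $O(\rho^{k-j}+\eta)$ of $\mathcal D$ and satisfies (2) with errors of that order. By Lemma 6.1(c), equation (16) becomes

$$
\kappa_k=\lambda_k\exp\!\big(O(\rho^{(k-j)/2}+\eta)\big)\,\kappa_{k-1}+O(\eta).
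$$

Initially $\kappa_j=s_j\,\mathbb E f'(H)+O(\eta)$, where $H$ has the nominal law of $h_j$. Summing the errors with Lemma 6.1(a), we conclude that

$$
\langle w_n,x_n\rangle=\gamma\,s_j\,\Lambda(j,n)+O(\eta)\qquad\text{for some }\gamma\in[c,C].
$$

If $s_j=0$, this is below the threshold $M^{-1/2}\log^3M$ in absolute value. Otherwise it exceeds the threshold and has the sign of $s_j$. A union bound over $j$ completes the proof. ∎

### 6.4 Derivation of the Capacity Formulas

*Proof of Theorem 3.1.* For zero input, the $q$-recursion is a continuous map of $[0,1]$ into itself. It has a fixed point $q_*$, which is unique by Lemma 6.1(c). The constant solution $(q_*,0)$ has retention factor $\lambda_*$, so $c\le\lambda_*\le\rho<1$.

For a $K$-sparse input, this constant sequence satisfies (2) except at $K$ steps. Lemma 6.1(c) gives

$$
\Lambda(j,N)=\lambda_*^{N-j}e^{O(K)}.
$$

Put $T_*=\log M/(2\log(1/\lambda_*))$ and fix $\gamma>0$. If $K=o(\log M)$ and $N\le(1-\gamma)T_*$, Theorem 3.2(b) recovers the whole input with probability tending to one. For arbitrary $K$ it does so when $N\le c\log M$, since $\lambda_k$ is bounded below.

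Conversely, consider the two inputs $(\pm s_{\max},0,0,\dots)$. Theorem 3.2(a), with $\varepsilon$ small, shows that their expected total variation distance tends to zero at time $\lceil(1+\gamma)T_*\rceil$. The distance cannot increase afterward. At every later time, any decoder therefore succeeds on one of these two inputs with probability at most $1/2+o(1)$. ∎

*Proof of Theorem 4.1.* Parametrize the gain by $Q=Q_*\in(\sigma^2,\infty)$, and let $H=\sqrt QZ$. Then

$$
g^2=\frac{Q-\sigma^2}{\mathbb E f(H)^2},\qquad
\lambda_*^2=\Big(1-\frac{\sigma^2}Q\Big)\frac{Q(\mathbb E f'(H))^2}{\mathbb E f(H)^2}.
$$

By the Hermite expansion, the last fraction is less than one for every $Q>0$. It tends to $2/\pi$ as $Q\to\infty$. For small $Q$, Taylor expansion of $\tanh$ gives

$$
\begin{aligned}
\mathbb E f(H)^2&=Q-2Q^2+\tfrac{17}3Q^3+O(Q^4),\\
(\mathbb E f'(H))^2&=1-2Q+5Q^2+O(Q^3),\\
\mathbb E f'(H)^2&=1-2Q+7Q^2+O(Q^3).
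\end{aligned}
$$

For small $\sigma$ a maximizer therefore exists, and it satisfies $Q\to0$ and $\sigma^2/Q\to0$. In this range

$$
1-\lambda_*^2=(1+o(1))\Big(\frac{\sigma^2}Q+\frac23Q^2\Big).
$$

The minimum is asymptotic to $(9/2)^{1/3}\sigma^{4/3}$, and is attained only when $Q\sim(3\sigma^2/4)^{1/3}$. There $g-1\sim Q$. Together with (5), this proves the first two assertions.

The edge of chaos equation reads

$$
\Big(1-\frac{\sigma^2}Q\Big)\frac{Q\,\mathbb E f'(H)^2}{\mathbb E f(H)^2}=1.
$$

The last fraction exceeds one for $Q>0$, tends to infinity with $Q$, and equals $1+\frac43Q^2+O(Q^3)$ near zero. Every solution thus has $Q\to0$ and $\sigma^2/Q\sim\frac43Q^2$. This gives the same asymptotic values of $Q$ and $g-1$. ∎
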